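\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools,enumitem,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\pd}{\partial}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

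\title{A Short Proof of Globally Stable Self-Similar Blowup in Energy Supercritical Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donninger and Ostermann proved that the explicit self-similar blowup solution of the supercritical equivariant Yang-Mills equation is stable in regions that extend past the blowup time. We give a short and self-contained proof of their theorem. It stays in Cartesian coordinates, where one rescaling step is iterated with the standard energy inequality. Mode stability of the profile, which the earlier proof imports, is proved here by hand in all dimensions at once, by showing that the ratios of consecutive Taylor coefficients of a Heun function remain in a half-plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper gives a new proof of the main theorem of \cite{DO21}, on the stability of self-similar Yang-Mills blowup beyond the backward light cone. The proof relies on textbook results only.

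\subsection{Motivation and related research}
For $SO(d-2)$-equivariant connections on $\RR^{1,d-2}$, the Yang-Mills equation reduces to the radial wave equation
\begin{equation}\label{YM}
\Box u=(d-4)\big(|x|^2u^3+3u^2\big)\,,\qquad \Box=-\pd_t^2+\Delta_x\,,\qquad (t,x)\in\RR^{1,d}\,.
\end{equation}
It is energy supercritical for $d\geq7$. In this range it has the solutions
\begin{equation*}
u_T^*(t,x)=U(t-T,x)\,,\qquad U(t,x)=-\frac{a}{bt^2+|x|^2}\,,
\end{equation*}
found by P.~Bizo\'n \cite{Biz02} for $d=7$ and by P.~Bizo\'n and P.~Biernat \cite{BB15} in general, where
\begin{equation}\label{ab}
a=2+2\sqrt{\frac{d-6}{3(d-4)}}\,,\qquad b=\frac{2(d-6)+\sqrt{3(d-4)(d-6)}}{3}\,.
\end{equation}
Indeed, \eqref{YM} for $U$ amounts to $3(d-4)a=6b+2d$ and $(d-4)a^2=8(1+b)$. The only singular point of $u_T^*$ is $(T,0)$.

\medskip
Stability in the backward light cone of this point is due to R.~Donninger \cite{Don14} for $d=7$ and to I.~Glogi\'c \cite{Glo22} for odd $d$. Glogi\'c \cite{Glo23} later treated the whole slab $0\leq t<T$. R.~Donninger and M.~Ostermann \cite{DO21} went past the blowup time in odd dimensions. They used the hyperboloidal similarity coordinates of \cite{BDS21} and reduced the free wave flow in these coordinates to one space dimension. In \cite{DO24} they replaced this reduction by energies and commuting operators, see also \cite{Ost23}. That paper covers all dimensions and is the simplest approach known to us. It still constructs the wave flow from its generator in curvilinear coordinates. A scattering approach to the exterior of the light cone, for related equations, is given by I.~Kadar and L.~Kehrberger \cite{KK26}.

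\medskip
All these Yang-Mills results rest on \emph{mode stability}, the absence of growing or neutral modes other than the one caused by time translation. It was observed numerically in \cite{BC05} and proved in \cite{CDGH16} for $d=7$ and in \cite{Glo22} for higher dimensions. Those proofs remove the symmetry mode by a supersymmetric factorization and compare a recurrence with a carefully fitted \emph{quasi-solution}. The survey \cite{Don23} describes this as the only known rigorous method for such problems.

\subsection{Statement of the main result}
For $T>0$ and $-1\leq\kappa<1$ let
\begin{equation*}
\Omega_T(\kappa)=\{(t,x)\in\RR^{1,d}\mid 0\leq t<T+\kappa|x|\}\,.
\end{equation*}
Hyperboloidal similarity coordinates are given by
\begin{equation*}
\eta_T(s,y)=\big(T+\ee^{-s}h(y),\ee^{-s}y\big)\,,\qquad h(y)=\sqrt{2+|y|^2}-2\,.
\end{equation*}
Throughout, $d\geq7$ and $k\geq2$ are integers and $m=k+\lfloor d/2\rfloor+1$. For odd $d$ this means $m=k+\frac{d+1}{2}$.

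\begin{theorem}\label{Main}
Let $R\geq\frac12$ and $\varepsilon>0$. Put $\Omega_{T,R}=\Omega_T(h(R)/R)$ and $s_0=\log\big(-\frac{h(0)}{1+2\varepsilon}\big)$. There are $M_0,\delta_0,\omega_0>0$ with the following property. Let $0<\delta\leq\delta_0$ and $M\geq M_0$, and let $f,g\in C^\infty(\RR^d)$ be real, radial and supported in $\BB^d_\varepsilon$, with
\begin{equation*}
\|(f,g)\|_{H^m(\RR^d)\times H^{m-1}(\RR^d)}\leq\delta/M^2\,.
\end{equation*}
\begin{enumerate}[itemsep=.5em,topsep=.5em]
\item There are $T\in[1-\delta/M,1+\delta/M]$ and a unique solution $u\in C^\infty(\Omega_{T,R})$ of \eqref{YM} with
\begin{equation}\label{data}
u(0,\cdot)=u_1^*(0,\cdot)+f\,,\qquad \pd_tu(0,\cdot)=\pd_tu_1^*(0,\cdot)+g\,.
\end{equation}
It equals $u_1^*$ on $\Omega_{T,R}\setminus\eta_T([s_0,\infty)\times\BB^d_R)$, and for all $s\geq0$
\begin{align*}
\ee^{-2s}\|(u-u_T^*)\circ\eta_T(s,\cdot)\|_{H^k(\BB^d_R)}&\leq\delta\ee^{-\omega_0s}\,,\\
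\ee^{-2s}\|\pd_s\big((u-u_T^*)\circ\eta_T\big)(s,\cdot)\|_{H^{k-1}(\BB^d_R)}&\leq\delta\ee^{-\omega_0s}\,.
\end{align*}
\item The solution blows up at $(T,0)$. With $s(t)=\log\big(-\frac{h(0)}{T-t}\big)$, it satisfies
\begin{equation*}
\sup_{\eta_T(\{s(t)\}\times\BB^d_R)}\frac{|u-u_T^*|}{|u_T^*|}\lesssim(T-t)^{\omega_0}\qquad\text{for all }0\leq t<T\,.
\end{equation*}
\end{enumerate}
\end{theorem}

We deduce this from a pointwise estimate in which hyperboloids do not appear.

\begin{theorem}\label{Pointwise}
Let $-1\leq\kappa<1$ and $\varepsilon>0$. There are $C,\omega,\mu_0>0$ with the following property. Let $f,g\in C^\infty(\RR^d)$ be real, radial and supported in $\BB^d_\varepsilon$, with $\mu\coloneqq\|(f,g)\|_{H^m\times H^{m-1}}\leq\mu_0$. Then there are $T$ with $|T-1|\leq C\mu$ and a unique solution $u\in C^\infty(\Omega_T(\kappa))$ of \eqref{YM}, \eqref{data}. On $\Omega_T(\kappa)$ it satisfies
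\begin{equation}\label{pointwise}
|\pd_{t,x}^\alpha(u-u_T^*)(t,x)|\leq C\mu\,\big(|t-T|+|x|\big)^{\omega-2-|\alpha|}\,,\qquad|\alpha|\leq k\,.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{Main} contains \cite[Theorem 1.1]{DO21}, where $d$ is odd, $k\geq\frac{d+1}{2}$ and $\varepsilon$ is small. Even dimensions and large supports cause no extra work here. They were first reached in \cite{DO24}, under a weaker smallness assumption than ours. The contribution of this paper is the proof.
\end{remark}

\subsection{Notation and standard tools}
We write $\BB^d_r$ for the open ball of radius $r$ about the origin, $w[t]=(w(t,\cdot),\pd_tw(t,\cdot))$, and $\HH^j=H^j(\RR^d)\times H^{j-1}(\RR^d)$. Implicit constants may depend on $d,k,\kappa,\varepsilon$ and on quantities chosen in terms of these. Besides the Sobolev and Rellich embeddings, we use the following facts, see \cite[Chapter I]{Sog} and \cite[Chapter VI]{Ste}.

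\subsubsection{Energy inequality}
Let $I=[-1,t_1]$ and $j\geq1$, and let $Q$ be smooth on $I\times\RR^d$ with all derivatives bounded. For data $w[-1]\in\HH^j$ and $F\in C(I,H^{j-1})$, the equation $(\Box-Q)w=F$ has a unique solution with $w[\cdot]\in C(I,\HH^j)$, and
\begin{equation}\label{energy}
\sup_{t\in I}\|w[t]\|_{\HH^j}\lesssim\|w[-1]\|_{\HH^j}+\sup_{t\in I}\|F(t)\|_{H^{j-1}}\,.
\end{equation}
It is radial if $Q$, $F$ and the data are. All solutions below lie in $\HH^m$, and are of class $C^2$ because $m>\frac d2+2$.

\subsubsection{Finite speed of propagation}
Call $\Gamma\subset\{t\geq t_0\}$ a \emph{past set} if, with each point $(t,x)$, it contains the cone $\{(t',x')\mid t_0\leq t'\leq t-|x-x'|\}$. Its \emph{base} is $\Gamma\cap\{t=t_0\}$. Consider an equation $\Box w=F(t,x,w)$, with $F$ polynomial in $w$ and smooth on $\Gamma$. Two $C^2$ solutions with the same data on the base coincide on $\Gamma$. Upper bounds on $t+|x|$, or on $t-\kappa|x|$ with $|\kappa|\leq1$, define past sets. Intersections of past sets are past sets.

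\subsubsection{Extension}
For each $L>0$ there is a linear extension operator $\mathcal E$ that is bounded from $H^j(\BB^d_L)$ to $H^j(\RR^d)$ for all $j\geq0$ and preserves real functions. After averaging over rotations, it preserves radial functions as well.

\subsection{Strategy of the proof}
We move the singularity to the origin and consider the map that evolves a perturbation of $U$ from time $-1$ to time $-\theta$ and then magnifies it by $1/\theta$.
\begin{itemize}[itemsep=.6em,topsep=.6em]
\item\textbf{\emph{The linearized step.}} The energy inequality shows that the linearization of this map is an operator of norm $O(\theta^2)$ plus a compact one. This replaces the generation theorem, the resolvent bounds and the Gearhart-Pr\"uss theorem in \cite{DO21}.
\item\textbf{\emph{Mode stability.}} We divide a mode by the symmetry mode and expand the quotient in powers of $|x|^2/t^2$. The recurrence for the coefficients then has a sign that keeps their ratios in a half-plane. The same computation excludes a Jordan block at the symmetry eigenvalue.
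\item\textbf{\emph{The nonlinear iteration.}} One direction expands and the others contract, so the intermediate value theorem selects the blowup time. Each step solves the equation on a fixed bounded region that avoids the singularity but reaches later times. Rescaled copies of this region cover a punctured neighbourhood of the singularity in $\Omega_T(\kappa)$.
\end{itemize}
Several of these ideas have precedents. Iterated rescaling, and the topological selection of unstable parameters, are familiar from parabolic problems \cite{BKL94,BK94}. Compactness is used to isolate finitely many unstable directions in \cite{Don14,Glo22,MRRS22}. The reduction of mode stability to a radius of convergence goes back to \cite{Biz05,BC05}, and Poincar\'e's theorem is applied to it in \cite{CDGH16}. Half-plane arguments for continued fractions are classical and go back to Van Vleck, see \cite{Wal}. We have not found Lemma \ref{Ratios} in the literature.

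\section{The wave evolution under rescaling}
The function $U+w$ solves \eqref{YM} if and only if
\begin{equation}\label{pert}
\Box w=Q_1w+Q_2w^2+Q_3w^3\,,
\end{equation}
where
\begin{equation*}
Q_1=3(d-4)(|x|^2U^2+2U)\,,\qquad Q_2=3(d-4)(|x|^2U+1)\,,\qquad Q_3=(d-4)|x|^2\,.
\end{equation*}
These coefficients are smooth away from the origin of $\RR^{1,d}$ and homogeneous of degrees $-2,0,2$. Hence both \eqref{pert} and its linearization
\begin{equation}\label{lin}
\Box w=Q_1w
\end{equation}
are invariant under $w\mapsto w_\theta$, where $w_\theta(t,x)=\theta^2w(\theta t,\theta x)$.

Fix a radius $L>1$, to be specified in Section \ref{SecNonlin}. For $j\geq m$ let
\begin{equation*}
\X^j=H^j_{\mathrm{rad}}(\BB^d_L)\times H^{j-1}_{\mathrm{rad}}(\BB^d_L)\,,\qquad\X=\X^m\,,\qquad\|\cdot\|=\|\cdot\|_\X\,.
\end{equation*}
Functions are complex-valued until the end of Section \ref{SecSpec}.

\begin{definition}
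For $\bv\in\X$ let $w$ solve \eqref{lin} on $[-1,0)\times\RR^d$ with $w[-1]=\mathcal E\bv$. For $0<\theta\leq1$ put
\begin{equation*}
\bS_\theta\bv=w_\theta[-1]\big|_{\BB^d_L}=\big(\theta^2w(-\theta,\theta\,\cdot),\theta^3\pd_tw(-\theta,\theta\,\cdot)\big)\big|_{\BB^d_L}\,.
\end{equation*}
Define $\bS^0_\theta$ in the same way from the free equation $\Box w=0$.
\end{definition}

By \eqref{energy}, $\bS_\theta$ is bounded on each $\X^j$ and strongly continuous in $\theta$. The past set $\{-1\leq t<0,\ t+|x|<L-1\}$ has base $\{-1\}\times\BB^d_L$ and contains $\{-\theta\}\times\BB^d_{\theta L}$. So $\bS_\theta\bv$ does not depend on how $\bv$ is extended, and scale invariance gives
\begin{equation*}
\bS_\theta\bS_{\theta'}=\bS_{\theta\theta'}\,,\qquad\bS_1=\mathbf I\,.
\end{equation*}
The solution is recovered from the first component of $\bS_\theta\bv$ by
\begin{equation}\label{recover}
w(t,x)=|t|^{-2}(\bS_{|t|}\bv)_1(x/|t|)\,,\qquad-1\leq t<0\,,\quad|x|<L|t|\,.
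\end{equation}
The function $\pd_tU$ solves \eqref{lin} and is homogeneous of degree $-3$. Therefore the \emph{symmetry mode} $\be=(\pd_tU)[-1]\big|_{\BB^d_L}$ satisfies $\bS_\theta\be=\theta^{-1}\be$.

\begin{lemma}\label{Split}
Let $j\geq m$. There is a constant $C_j$ such that $\bS^0_\theta$ has norm at most $C_j\theta^2$ on $\X^j$ for all $0<\theta\leq1$. The operator $\bK_\theta=\bS_\theta-\bS_\theta^0$ is bounded from $\X^j$ to $\X^{j+1}$, and hence compact on $\X^j$.
\end{lemma}

\begin{proof}
On a ball, the $H^i$ norm is controlled by the $L^2$ norms of the function and of its derivatives of order $i$. For $i>d/2$ and $\theta\leq1$ it follows that
\begin{equation*}
\|\phi(\theta\,\cdot)\|_{H^i(\BB^d_L)}\lesssim\|\phi\|_{L^\infty(\RR^d)}+\theta^{i-d/2}\|\nabla^i\phi\|_{L^2(\RR^d)}\lesssim\|\phi\|_{H^i(\RR^d)}\,.
\end{equation*}
The free wave $w^0$ with data $\mathcal E\bv$ satisfies $\|w^0[t]\|_{\HH^j}\lesssim\|\bv\|_{\X^j}$ uniformly in $t\in[-1,0]$. The first claim follows by taking $i=j$ and $i=j-1$.

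The difference $w-w^0$ has zero data and solves $\Box(w-w^0)=Q_1w$. The right-hand side is bounded in $C([-1,-\theta],H^j)$ by a multiple of $\|\bv\|_{\X^j}$. Now apply \eqref{energy} with $j+1$ in place of $j$.
\end{proof}

\section{Spectral analysis of the linearized wave evolution}\label{SecSpec}

\subsection{The mode stability problem}
For $t<0$ put
\begin{equation*}
z=\frac{|x|^2}{t^2}\,,\qquad\psi(z)=\frac1{(b+z)^2}\,,\qquad\gamma=\frac d2\,.
\end{equation*}
Then $\pd_tU=-2ab|t|^{-3}\psi(z)$. We write modes of \eqref{lin} as $|t|^{-\lambda-2}\psi(z)\varphi(z)$ with $\lambda=2\sigma+1$. Thus $\Re\lambda\geq0$ means $\Re\sigma\geq-\frac12$, and the symmetry mode corresponds to $\sigma=0$, $\varphi=1$.

\begin{lemma}\label{ModeODE}
Let $\sigma\in\CC$ and $\Lambda=z\pd_z+\sigma$. Then
\begin{equation}\label{modeidentity}
(\Box-Q_1)\big(|t|^{-2\sigma-3}\psi\varphi\big)=4|t|^{-2\sigma-5}(b+z)^{-3}H_\sigma\varphi\,,
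\end{equation}
where
\begin{equation*}
H_\sigma\varphi=(b+z)(z\varphi''+\gamma\varphi')-4z\varphi'-b\Lambda(\Lambda+\tfrac72)\varphi-z\Lambda(\Lambda-\tfrac12)\varphi\,.
\end{equation*}
\end{lemma}

\begin{proof}
For any function $G(z)$, the chain rule gives
\begin{equation*}
\Box\big(|t|^{-2\sigma-3}G\big)=4|t|^{-2\sigma-5}\big[zG''+\gamma G'-(\Lambda+\tfrac32)(\Lambda+2)G\big]\,.
\end{equation*}
Insert $G=\psi\varphi$ and use $\Lambda(\psi\varphi)=z\psi'\varphi+\psi\Lambda\varphi$. The bracket becomes
\begin{multline*}
\big[z\psi''+\gamma\psi'-(z\pd_z+\tfrac32)(z\pd_z+2)\psi\big]\varphi\\
+\psi\big[z\varphi''+\gamma\varphi'-\Lambda(\Lambda+\tfrac72)\varphi\big]+2z\psi'(\varphi'-\Lambda\varphi)\,.
\end{multline*}
The first line cancels against the potential $Q_1$, because $|t|^{-3}\psi$ solves \eqref{lin}. Since $\psi'=-2\psi/(b+z)$, the second line equals $(b+z)^{-3}H_\sigma\varphi$.
\end{proof}

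The coefficient of $\varphi''$ in $H_\sigma\varphi$ is $z(1-z)(b+z)$. So the finite singular points are $0,1,-b$, all of them regular, and the Frobenius indices at $0$ are $0$ and $1-\gamma<0$. Moreover,
\begin{equation}\label{H1}
H_\sigma1=-\sigma q_\sigma\,,\qquad q_\sigma(z)\coloneqq b(\sigma+\tfrac72)+(\sigma-\tfrac12)z\,.
\end{equation}
We need one inequality for $b$. Put $\nu=\gamma-\frac52\geq1$. Then \eqref{ab} gives
\begin{equation}\label{bbound}
3b=4\nu-2+\sqrt{12\nu^2-3}\geq7\nu-2\geq5\nu\,,\qquad\text{so}\qquad\frac\nu b\leq\frac35\quad\text{and}\quad b>1\,.
\end{equation}

We also recall Poincar\'e's theorem \cite[Section 8.2]{Ela}. Suppose that $c_{n+1}=\alpha_nc_n+\beta_nc_{n-1}$ with $c_n\neq0$, $\alpha_n\to\alpha$ and $\beta_n\to\beta$. If the roots of $r^2=\alpha r+\beta$ have distinct moduli, then $c_{n+1}/c_n$ converges to one of them.

\begin{lemma}\label{Ratios}
Let $\Re\sigma\geq-\frac12$. The power series $\Phi_\sigma(z)=\sum_{n\geq1}c_nz^n$ determined by $H_\sigma\Phi_\sigma=q_\sigma$ has radius of convergence $1$.
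\end{lemma}

\begin{proof}
Write $\xi=n+\sigma$, so that $\Re\xi\geq n-\frac12$. Comparing coefficients gives $c_1=(\sigma+\frac72)/\gamma\neq0$ and
\begin{equation}\label{rec}
b(n+1)(n+\gamma)c_{n+1}=\big[b\xi(\xi+\tfrac72)-n(n+\gamma-5)\big]c_n+(\xi-1)(\xi-\tfrac32)c_{n-1}
\end{equation}
for $n\geq2$. For $n=1$ the same formula holds with the last term replaced by $\sigma-\frac12$. We show by induction on $n\geq1$ that
\begin{equation*}
p_n\coloneqq\frac{(n+1)(n+\gamma)}{n+\sigma}\,\frac{c_{n+1}}{c_n}\qquad\text{satisfies}\qquad\Re p_n\geq2\,.
\end{equation*}
This bound implies $c_{n+1}\neq0$, so that $p_{n+1}$ is defined. We use the following elementary fact:
\begin{equation}\label{disc}
\Re\zeta\geq r>0\qquad\Longrightarrow\qquad0\leq\Re\frac1\zeta\leq\frac1r\quad\text{and}\quad\Big|\Im\frac1\zeta\Big|\leq\frac1{2r}\,.
\end{equation}

For $n=1$, partial fractions give
\begin{equation*}
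p_1=\sigma+\frac92-\frac{\gamma-4}{b(\sigma+1)}+\frac{\gamma(\sigma-\frac12)}{b(\sigma+1)(\sigma+\frac72)}
=\sigma+\frac92-\frac{8\nu}{5b(\sigma+1)}+\frac{8\gamma}{5b(\sigma+\frac72)}\,.
\end{equation*}
By \eqref{bbound} and \eqref{disc}, $\Re p_1\geq4-\frac{48}{25}>2$.

Let $n\geq2$ and $\Re p_{n-1}\geq2$. Put $A=n+\nu-\frac32$. Then $A>1$, and $A\leq\nu(n-\frac12)$ because the difference is $(\nu-1)(n-\frac32)$. Dividing \eqref{rec} by $b\xi c_n$ gives
\begin{equation*}
p_n=\xi+\frac72-\frac{n(A-1)}{b\xi}+\frac{n(A+3)}{b}\Big(1-\frac3{2\xi}\Big)\frac1{p_{n-1}}\,.
\end{equation*}
By \eqref{disc}, the last two factors have nonnegative real parts, and their imaginary parts are bounded in modulus by $\frac{3}{4(n-1/2)}$ and $\frac14$. The real part of their product is therefore at least $-\frac{3}{16(n-1/2)}$. Hence
\begin{equation*}
\Re p_n\geq n+3-\frac{n}{b(n-\frac12)}\Big(A-1+\frac3{16}(A+3)\Big)\geq n+3-\frac{19}{16}\,\frac\nu b\,n\geq n+3-\frac{57}{80}\,n>2\,.
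\end{equation*}
This completes the induction.

The limiting equation of \eqref{rec} is $r^2=(1-\frac1b)r+\frac1b$, with roots $1$ and $-\frac1b$. By Poincar\'e's theorem, $c_{n+1}/c_n$ converges to one of them, and $p_n/n$ has the same limit. Since $\Re p_n>0$, the limit is $1$.
\end{proof}

\begin{proposition}\label{ModeStab}
Let $\Re\sigma\geq-\frac12$, and let $\varphi\in C^\infty((0,L^2))$ be bounded near $0$.
\begin{enumerate}[itemsep=.5em,topsep=.5em]
\item If $H_\sigma\varphi=0$ and $\varphi\not\equiv0$, then $\sigma=0$ and $\varphi$ is constant.
\item The equation $H_0\varphi=q_0$ does not hold.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that a smooth solution of either equation is analytic on $(0,L^2)$. Only $z=1$ is in question. There $Y=(\varphi,\varphi',1)$ solves a system $(z-1)Y'=\mathcal M(z)Y$ with $\mathcal M$ holomorphic. Every formal power series solution of such a system converges \cite[Chapter 4, Theorem 3.1]{CL}. So the Taylor series of $Y$ at $1$ defines a solution, which differs from $Y$ by a solution $Z$ vanishing to infinite order at $1$. As $|Z'|\leq C|Z|/|z-1|$, Gronwall's inequality gives $|Z|\gtrsim|z-1|^C$ on any side of $1$ where $Z\not\equiv0$. Hence $Z\equiv0$.

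By Lemma \ref{Ratios}, $\Phi_\sigma$ has a singularity on the unit circle. The differential equation continues $\Phi_\sigma$ across every point of this circle other than $1$. Thus $\Phi_\sigma$ has no analytic continuation across $1$.

By \eqref{H1}, the function $1+\sigma\Phi_\sigma$ solves the homogeneous equation on $(0,1)$. Every solution that is bounded near $0$ is a multiple of it, since the second Frobenius index is negative.
\begin{enumerate}[wide,itemsep=.5em,topsep=.5em]
\item We have $\varphi=c(1+\sigma\Phi_\sigma)$ on $(0,1)$, and $c\neq0$ by analyticity. If $\sigma\neq0$, this continues $\Phi_\sigma$ across $1$. So $\sigma=0$ and $\varphi\equiv c$.
\item If $H_0\varphi=q_0$, then $\varphi-\Phi_0$ is constant on $(0,1)$. This continues $\Phi_0$ across $1$, which is impossible.\qedhere
\end{enumerate}
\end{proof}

\subsection{Control of the linearized wave evolution}

\begin{proposition}\label{Linear}
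There are $\theta\in(0,\frac12]$ and a bounded linear functional $\ell$ on $\X$, real on real functions, with $\ell(\be)=1$ and the following property. If $\Pi\bv=\bv-\ell(\bv)\be$, then
\begin{equation*}
\ell(\bS_\theta\bv)=\theta^{-1}\ell(\bv)\,,\qquad\|\Pi\bS_\theta\bv\|\leq\tfrac14\|\Pi\bv\|\qquad\text{for all }\bv\in\X\,.
\end{equation*}
\end{proposition}

\begin{proof}
By Lemma \ref{Split} there is $\theta_1<1$ such that $\bS_{\theta_1}$ is the sum of a compact operator and an operator of norm at most $\frac12$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, its spectrum in $\{|\zeta|>\frac12\}$ consists of isolated eigenvalues of finite algebraic multiplicity. Let $\bP$ be the Riesz projection \cite[Theorem III.6.17]{Kat} for the part of the spectrum in $\{|\zeta|\geq1\}$. It has finite rank and commutes with every $\bS_\theta$, and $\bS_{\theta_1}$ has spectral radius less than $1$ on $\ker\bP$.

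On the finite-dimensional space $\ran\bP$, continuity and the semigroup law give $\bS_\theta=\theta^{-\bB}$ for a matrix $\bB$. Its eigenvalues satisfy $|\theta_1^{-\lambda}|\geq1$, that is, $\Re\lambda\geq0$. Also $\be\in\ran\bP$ and $\bB\be=\be$. We claim that $\be$ spans $\ran\bP$.

\medskip\noindent\emph{Regularity.}
Suppose that $\bv\in\ran\bP$ satisfies $\bB\bv=\lambda\bv$, or $\bB\bv=\bv+c\be$ with a constant $c$, in which case we put $\lambda=1$. In both cases
\begin{equation*}
(\theta^{-\lambda}\mathbf I-\bS^0_\theta)\bv=\bK_\theta\bv+c_\theta\be
\end{equation*}
for some $c_\theta\in\CC$. If $\bv\in\X^j$, the right-hand side lies in $\X^{j+1}$. For small $\theta$, the operator on the left is inverted by the same Neumann series on $\X^j$ and on $\X^{j+1}$, because $|\theta^{-\lambda}|\geq1$. So $\bv\in\X^{j+1}$, and by induction $\bv$ is smooth. Its first component is therefore $\psi(|x|^2)\varphi(|x|^2)$, with $\varphi$ smooth and bounded on $(0,L^2)$.

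\medskip\noindent\emph{Eigenvectors.}
Let $\bB\bv=\lambda\bv$ with $\bv\neq0$, and write $\lambda=2\sigma+1$. By \eqref{recover}, the solution with data $\bv$ is $w=|t|^{-2\sigma-3}\psi\varphi$ for $z<L^2$. This formula determines both components of $\bv$, so $\varphi\not\equiv0$. Lemma \ref{ModeODE} gives $H_\sigma\varphi=0$. By Proposition \ref{ModeStab}, $\lambda=1$ and $w$ is a multiple of $\pd_tU$. Hence $\bv$ is a multiple of $\be$.

\medskip\noindent\emph{Jordan blocks.}
If $\dim\ran\bP>1$, it follows that there is $\bv\in\ran\bP$ with $\bB\bv=\bv+c\be$, where we may take $c=-1/(ab)$. Then $\bS_\theta\bv=\theta^{-1}\big(\bv-c(\log\theta)\be\big)$, and \eqref{recover} gives
\begin{equation*}
w=|t|^{-3}\psi\,\big(\varphi-2\log|t|\big)\,.
\end{equation*}
Take \eqref{modeidentity} with $1$ in place of $\varphi$, and differentiate in $\sigma$ at $\sigma=0$. By \eqref{H1},
\begin{equation*}
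(\Box-Q_1)\big(-2|t|^{-3}\psi\log|t|\big)=-4|t|^{-5}(b+z)^{-3}q_0\,.
\end{equation*}
So $(\Box-Q_1)w=0$ means $H_0\varphi=q_0$, which Proposition \ref{ModeStab} excludes. This proves the claim.

\medskip
Define $\ell$ by $\bP\bv=\ell(\bv)\be$. It is real on real $\bv$, since $\theta_1^n\bS_{\theta_1}^n\bv\to\bP\bv$. Finally, take $\theta=\theta_1^n$ with $n$ so large that $\theta\leq\frac12$ and $\bS_\theta$ has norm at most $\frac14$ on $\ker\bP$.
\end{proof}

\section{Stability analysis of the nonlinear wave evolution}\label{SecNonlin}
From now on all functions are real. Since $\Omega_T(\kappa)$ is a past set, the solution in Theorem \ref{Pointwise} is unique. Since $\Omega_T(\kappa)$ grows with $\kappa$, we may assume $0\leq\kappa<1$ in proving existence. Fix $L$ with
\begin{equation}\label{Lchoice}
\frac{1-\kappa}{2}(L-1)>1+2\varepsilon\,,
\end{equation}
and then fix $\theta$, $\ell$ and $\Pi$ as in Proposition \ref{Linear}.

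\subsection{The nonlinear rescaling step}
Consider the bounded past set
\begin{equation*}
D=\big\{(t,x)\mid t\geq-1\,,\ t+|x|<L-1\,,\ |x|-t>\theta/2\big\}\,.
\end{equation*}
Its base is $\{-1\}\times\BB^d_L$, it contains $\{-\theta\}\times\BB^d_{\theta L}$ in its interior, and its closure does not contain the origin.

\begin{lemma}\label{Step}
For every sufficiently small $\bv\in\X$ there is a solution $w$ of \eqref{pert} on $D$ with data $\bv$ and $\|w\|_{C^k(D)}\lesssim\|\bv\|$. The map $\bR(\bv)=w_\theta[-1]\big|_{\BB^d_L}$ is continuous from a small ball in $\X$ to $\X$, and
\begin{equation}\label{quadratic}
\|\bR(\bv)-\bS_\theta\bv\|\lesssim\|\bv\|^2\,.
\end{equation}
If $\bv\in\bigcap_j\X^j$, then $w$ is smooth and $\bR(\bv)\in\bigcap_j\X^j$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\RR^{1,d}\setminus\{0\})$ be radial in $x$ and equal to $1$ on $D$. On $[-1,L]\times\RR^d$ consider
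\begin{equation*}
(\Box-\chi Q_1)w=\chi(Q_2w^2+Q_3w^3)\,,\qquad w[-1]=\mathcal E\bv\,.
\end{equation*}
The coefficients are smooth with compact support, and $H^{m-1}(\RR^d)$ is an algebra. So \eqref{energy} and the contraction principle give, for small $\bv$, a radial solution with $\sup_t\|w[t]\|_{\HH^m}\lesssim\|\bv\|$ that depends Lipschitz continuously on $\bv$. It solves \eqref{pert} on $D$.

By \eqref{energy}, $w$ differs by $O(\|\bv\|^2)$ in $\HH^m$ from the solution of $(\Box-\chi Q_1)\widetilde w=0$ with the same data. On the past set $D\cap\{t<0\}$, the function $\widetilde w$ agrees with the solution that defines $\bS_\theta\bv$. This proves \eqref{quadratic}.

Since $m-k>d/2$, Sobolev embedding bounds $w$ in $C^k_x$ and $\pd_tw$ in $C^{k-1}_x$ by a multiple of $\|\bv\|$. The equation expresses all other derivatives of order at most $k$ through these.

Finally, let $\bv\in\bigcap_j\X^j$. If $w[\cdot]$ is continuous in $\HH^j$ for some $j\geq m$, then the right-hand side is continuous in $H^j$. So $w[\cdot]$ is continuous in $\HH^{j+1}$ by \eqref{energy}. Induction and the equation show that $w$ is smooth and that $\bR(\bv)\in\bigcap_j\X^j$.
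\end{proof}

\subsection{Selection of the blowup time}
Let $f,g,\mu$ be as in Theorem \ref{Pointwise}. For $|\tau|\leq\frac12$ put $T=(1-\tau)^{-1}$. The change of variables
\begin{equation}\label{normalize}
u(t,x)=T^{-2}(U+W)(t/T-1,\,x/T)
\end{equation}
turns \eqref{YM} into \eqref{pert} for $W$. It maps $\Omega_T(\kappa)$ to $\Omega=\{-1\leq t<\kappa|x|\}$, and $u=u_T^*$ corresponds to $W=0$. The initial condition \eqref{data} becomes
\begin{equation}\label{Wdata}
W[-1]=U[-1+\tau]-U[-1]+\big(T^2f(T\,\cdot),T^3g(T\,\cdot)\big)\,.
\end{equation}
Let $\bv_0(\tau)\in\bigcap_j\X^j$ be the restriction of the right-hand side to $\BB^d_L$. It is continuous in $\tau$, and Taylor's theorem gives $\|\bv_0(\tau)-\tau\be\|\lesssim\tau^2+\mu$.

\begin{proposition}\label{Shoot}
If $\mu$ is small enough, there is $\tau$ with $|\tau|\lesssim\mu$ such that all iterates $\bv_{n+1}=\bR(\bv_n)$ of $\bv_0(\tau)$ are defined and satisfy $\|\bv_n\|\lesssim2^{-n}\mu$.
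\end{proposition}

\begin{proof}
Choose $C_0$ with $|\ell(\bv_0(\tau))-\tau|+\|\Pi\bv_0(\tau)\|\leq C_0(\tau^2+\mu)$, and put $r_n=2^{1-n}C_0\mu$. We construct nested compact intervals $I_n\subset[-2r_0,2r_0]$ such that $\bv_n$ is defined and continuous on $I_n$ and
\begin{equation}\label{trap}
\ell(\bv_n(I_n))=[-r_n,r_n]\,,\qquad\|\Pi\bv_n\|\leq r_n\quad\text{on }I_n\,.
\end{equation}
We use a consequence of the intermediate value theorem. If the image of a continuous real function on a compact interval contains a compact interval $J$, then some compact subinterval is mapped exactly onto $J$.

For small $\mu$ and $|\tau|\leq2r_0$ we have $C_0(\tau^2+\mu)\leq r_0$. So $\|\Pi\bv_0\|\leq r_0$ there, and the image of $\ell(\bv_0)$ contains $[-r_0,r_0]$. This gives $I_0$.

Assume \eqref{trap}. Then $\|\bv_n\|\leq(1+\|\be\|)r_n$ on $I_n$, so $\bv_{n+1}$ is defined and continuous on $I_n$. By \eqref{quadratic} and Proposition \ref{Linear},
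\begin{equation*}
|\ell(\bv_{n+1})-\theta^{-1}\ell(\bv_n)|\leq Cr_n^2\,,\qquad\|\Pi\bv_{n+1}\|\leq\tfrac14r_n+Cr_n^2\,,
\end{equation*}
with $C$ independent of $n$ and $\mu$. For small $\mu$ we have $Cr_n^2\leq\frac14r_n$. Hence $\|\Pi\bv_{n+1}\|\leq r_{n+1}$, and the image of $\ell(\bv_{n+1})$ contains $[-r_{n+1},r_{n+1}]$. This gives $I_{n+1}\subset I_n$. Any $\tau\in\bigcap_nI_n$ has the required property.
\end{proof}

\subsection{Assembling the solution}

\begin{proof}[Proof of Theorem \ref{Pointwise}]
Take $\tau$ and $\bv_n$ from Proposition \ref{Shoot}, so that $|T-1|\lesssim\mu$. Let $w_n$ be the smooth solution on $D$ with data $\bv_n$. Then $W_n=(w_n)_{\theta^{-n}}$ solves \eqref{pert} on
\begin{equation*}
D_n=\theta^nD=\big\{t\geq-\theta^n\,,\ t+|x|<\theta^n(L-1)\,,\ |x|-t>\theta^{n+1}/2\big\}\,.
\end{equation*}
Define $\omega>0$ by $\theta^\omega=\frac12$. Lemma \ref{Step} gives
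\begin{equation}\label{Wn}
|\pd^\alpha W_n|\lesssim\mu\,\theta^{n(\omega-2-|\alpha|)}\qquad\text{on }D_n\,,\quad|\alpha|\leq k\,.
\end{equation}
In addition, put $W_{-1}(t,x)=U(t+\tau,x)-U(t,x)$ on $D_{-1}\coloneqq\{t\geq-1,\ |x|-t>1+2\varepsilon\}$. This is a smooth solution of \eqref{pert}. It has the data \eqref{Wdata} on the base of $D_{-1}$, because $f(T\,\cdot)$ and $g(T\,\cdot)$ are supported in $\BB^d_{2\varepsilon}$.

\medskip\noindent\emph{Gluing.}
For $n\geq-1$, the set $D_n\cap D_{n+1}$ is a past set with base at $t=-\theta^{n+1}$. The functions $W_n$ and $W_{n+1}$ have the same data on this base. For $n=-1$ this follows from \eqref{Wdata}, and for $n\geq0$ it is the identity $\bv_{n+1}=\bR(\bv_n)$. So they agree on $D_n\cap D_{n+1}$. The defining inequalities show that $D_i\cap D_n\subset D_j$ for $i\leq j\leq n$. Hence the $W_n$ define a single solution $W$ on $\bigcup_{n\geq-1}D_n$, with data \eqref{Wdata}. It is smooth, since for $n\geq0$ the base of $D_{n+1}$ lies in the interior of $D_n$.

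\medskip\noindent\emph{Covering.}
Let $(t,x)\in\Omega$ and $\varrho=|t|+|x|>0$. Distinguishing the cases $t\leq0$ and $0<t<\kappa|x|$, we find
\begin{equation}\label{gap}
|x|-t\geq\frac{1-\kappa}2\,\varrho\,.
\end{equation}

Suppose first that $t+|x|\geq L-1$. Then $(t,x)\in D_{-1}$ by \eqref{gap} and \eqref{Lchoice}. As $\varrho\geq2$, the mean value theorem and the homogeneity of $U$ give $|\pd^\alpha W|\lesssim|\tau|\varrho^{-3-|\alpha|}$.

Otherwise there is a largest $n\geq0$ with $t\geq-\theta^n$ and $t+|x|<\theta^n(L-1)$, because $(t,x)\neq0$. By maximality, either $t<-\theta^{n+1}$ or $\varrho\geq\theta^{n+1}(L-1)$. In both cases $|x|-t>\theta^{n+1}$, in the second one by \eqref{gap} and \eqref{Lchoice}. So $(t,x)\in D_n$ and $\varrho\simeq\theta^n$, and \eqref{Wn} applies.

Thus $W$ is defined on all of $\Omega$, and $|\pd^\alpha W|\lesssim\mu\varrho^{\omega-2-|\alpha|}$ there for $|\alpha|\leq k$. Now \eqref{normalize} yields the solution $u$ and the estimate \eqref{pointwise}.
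\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{Main}]
The function $r\mapsto h(r)/r$ increases strictly from $-\infty$ to $1$ on $(0,\infty)$ and equals $-1$ at $r=\frac12$. Hence $\kappa=h(R)/R$ lies in $[-1,1)$, and
\begin{equation}\label{image}
\eta_T(\RR\times\BB^d_R)=\{t<T+\kappa|x|\}\,.
\end{equation}
Apply Theorem \ref{Pointwise} with this $\kappa$. Put $\omega_0=\omega$ and $\delta_0=\min\{\mu_0,\varepsilon,\frac14\}$, and let $M_0\geq\max\{1,C\}$. Since $\mu\leq\delta/M^2$, we obtain the unique solution $u$ and a blowup time with $|T-1|\leq\delta/M\leq\min\{\varepsilon,\frac14\}$.
\begin{enumerate}[wide,itemsep=.8em,topsep=.8em]
\item By \eqref{image}, a point of $\Omega_{T,R}\setminus\eta_T([s_0,\infty)\times\BB^d_R)$ has the form $(t,x)=\eta_T(s,y)$ with $s<s_0$. Since $h(y)-|y|\leq h(0)<0$,
\begin{equation*}
t-|x|\leq T+\ee^{-s_0}h(0)=T-1-2\varepsilon\leq-\varepsilon\,.
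\end{equation*}
On the past set $\Omega_{T,R}\cap\{t-|x|\leq-\varepsilon\}$ we have $u=u_1^*$ by finite speed of propagation.

Next let $s\geq s(0)$. This includes all $s\geq0$, because $T\geq\frac34>-h(0)$. For $|y|<R$, the point $(t,x)=\eta_T(s,y)$ lies in $\Omega_{T,R}$, and
\begin{equation*}
|t-T|+|x|=\ee^{-s}\big(|h(y)|+|y|\big)\simeq\ee^{-s}\,.
\end{equation*}
Every derivative of $\eta_T$ of positive order is $O(\ee^{-s})$ there. So \eqref{pointwise} and the chain rule give
\begin{equation}\label{hyp}
\big|\pd_{s,y}^\beta\big((u-u_T^*)\circ\eta_T\big)(s,y)\big|\lesssim\mu\,\ee^{(2-\omega_0)s}\,,\qquad|\beta|\leq k\,.
\end{equation}
Integrating over $\BB^d_R$ and enlarging $M_0$ gives both Sobolev estimates.
\item For $|y|<R$ we have
\begin{equation*}
|u_T^*\circ\eta_T(s,y)|=\frac{a\,\ee^{2s}}{bh(y)^2+|y|^2}\simeq\ee^{2s}\,,
\end{equation*}
and $\ee^{-s(t)}\simeq T-t$. The asserted bound is therefore \eqref{hyp} with $\beta=0$. In particular, $|u|\simeq(T-t)^{-2}$ on $\eta_T(\{s(t)\}\times\BB^d_R)$ as $t\to T$, so $u$ blows up.\qedhere
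\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS21} P.~Biernat, R.~Donninger and B.~Sch\"orkhuber, \emph{Hyperboloidal similarity coordinates and a globally stable blowup profile for supercritical wave maps}, Int. Math. Res. Not. (2021).

\bibitem{Biz02} P.~Bizo\'n, \emph{Formation of singularities in Yang-Mills equations}, Acta Phys. Polon. B 33 (2002).

\bibitem{Biz05} P.~Bizo\'n, \emph{An unusual eigenvalue problem}, Acta Phys. Polon. B 36 (2005).

\bibitem{BB15} P.~Bizo\'n and P.~Biernat, \emph{Generic self-similar blowup for equivariant wave maps and Yang-Mills fields in higher dimensions}, Comm. Math. Phys. 338 (2015).

\bibitem{BC05} P.~Bizo\'n and T.~Chmaj, \emph{Convergence towards a self-similar solution for a nonlinear wave equation: a case study}, Phys. Rev. D 72 (2005).

\bibitem{BK94} J.~Bricmont and A.~Kupiainen, \emph{Universality in blow-up for nonlinear heat equations}, Nonlinearity 7 (1994).

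\bibitem{BKL94} J.~Bricmont, A.~Kupiainen and G.~Lin, \emph{Renormalization group and asymptotics of solutions of nonlinear parabolic equations}, Comm. Pure Appl. Math. 47 (1994).

\bibitem{CL} E.~A.~Coddington and N.~Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{CDGH16} O.~Costin, R.~Donninger, I.~Glogi\'c and M.~Huang, \emph{On the stability of self-similar solutions to nonlinear wave equations}, Comm. Math. Phys. 343 (2016).

\bibitem{Don14} R.~Donninger, \emph{Stable self-similar blowup in energy supercritical Yang-Mills theory}, Math. Z. 278 (2014).

\bibitem{Don23} R.~Donninger, \emph{Spectral theory and self-similar blowup in wave equations}, arXiv:2310.12016.

\bibitem{DO21} R.~Donninger and M.~Ostermann, \emph{A globally stable self-similar blowup profile in energy supercritical Yang-Mills theory}, Comm. Partial Differential Equations 48 (2023), arXiv:2108.13668.

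\bibitem{DO24} R.~Donninger and M.~Ostermann, \emph{On stable self-similar blowup for corotational wave maps and equivariant Yang-Mills connections}, arXiv:2409.14733.

\bibitem{Ela} S.~Elaydi, \emph{An Introduction to Difference Equations}, 3rd ed., Springer, 2005.

\bibitem{Glo22} I.~Glogi\'c, \emph{Stable blowup for the supercritical hyperbolic Yang-Mills equations}, Adv. Math. 408 (2022), arXiv:2104.01839.

\bibitem{Glo23} I.~Glogi\'c, \emph{Global-in-space stability of singularity formation for Yang-Mills fields in higher dimensions}, arXiv:2305.10312.

\bibitem{KK26} I.~Kadar and L.~Kehrberger, \emph{A note on exterior stability of isolated singularity formation for nonlinear wave equations}, arXiv:2602.03963.

\bibitem{Kat} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1995.

\bibitem{MRRS22} F.~Merle, P.~Rapha\"el, I.~Rodnianski and J.~Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. 227 (2022).

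\bibitem{Ost23} M.~Ostermann, \emph{Stable blowup for focusing semilinear wave equations in all dimensions}, arXiv:2304.08187.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, 1980.

\bibitem{Sog} C.~D.~Sogge, \emph{Lectures on Non-Linear Wave Equations}, 2nd ed., International Press, 2008.

\bibitem{Ste} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Wal} H.~S.~Wall, \emph{Analytic Theory of Continued Fractions}, Van Nostrand, 1948.

\end{thebibliography}

\end{document}
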